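# Holonomy of globally hyperbolic Lorentzian manifolds with closed skew-symmetric torsion

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the holonomy of the metric connection whose torsion is a closed three-form, on Lorentzian manifolds with a complete Cauchy hypersurface. In the smooth category, every weakly irreducible subalgebra of $\mathfrak{so}(1,n+1)$ is such a holonomy algebra, so Leistner's theorem has no counterpart. In the analytic category it has one. Given a parallel null vector field, the irreducible screen holonomy algebras are exactly the Riemannian holonomy algebras, $\mathfrak{sp}(m)\oplus\mathfrak u(1)$, and five families derived from Hermitian symmetric spaces. All of them occur with a compact Cauchy hypersurface. We deduce the corresponding lists for skew-torsion parallel spinors and for supersymmetric NS-NS configurations.

## 1. Introduction

The subject of this paper is the holonomy of the connection
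$$\nabla=\nabla^g+\tfrac12H,\qquad dH=0,$$
on a connected, time-oriented Lorentzian manifold $(M,g)$ of dimension $n+2\geq3$. Its torsion is the three-form $H$, which is the curvature of a curving on a bundle gerbe when its periods are integral. This connection governs supersymmetry in NS-NS supergravity. A *supersymmetric configuration* is a solution of
$$\nabla\varepsilon=0,\qquad H\cdot\varepsilon=\varphi\cdot\varepsilon,\tag{1.1}$$
where $\varphi$ is a closed one-form, $\varepsilon$ is a non-zero complex spinor, and $X\cdot X=g(X,X)$.

Shahbazi [Sh1] began the systematic study of (1.1) in four dimensions. He proposed globally hyperbolic manifolds with a complete Cauchy hypersurface as the Lorentzian substitute for complete Riemannian manifolds, and he has since solved the four-dimensional Cauchy problem [Sh2]. In higher dimensions the first question is which holonomy algebras $\nabla$ can have on such manifolds, and which of them fix a spinor. We use the following terms.

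- $(M,g)$ is *Cauchy complete* if it has a smooth spacelike Cauchy hypersurface whose induced metric is complete.
- A subalgebra of $\mathfrak{so}(1,n+1)$ is *weakly irreducible* if it preserves no proper non-degenerate subspace.
- If $\nabla$ preserves a null line $\mathbb RK$, the *screen holonomy* $\mathfrak h\subset\mathfrak{so}(n)$ is the holonomy algebra of $K^\perp/\mathbb RK$.
- A *Riemannian holonomy algebra* is that of a Riemannian Levi-Civita connection. An *s-representation* is the isotropy representation of an irreducible Riemannian symmetric space.

### 1.1. Lorentzian holonomy with and without torsion

For $H=0$ the answer is known. Bérard-Bergery and Ikemakhen [BI] described the weakly irreducible algebras. Leistner [Le] proved that the screen holonomy is a Riemannian holonomy algebra, and Galaev [Ga] realized all remaining candidates. Globally hyperbolic examples are given in [BM, Ba].

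With torsion, the first Bianchi identity no longer yields Berger's criterion. The existing classifications assume that the torsion is parallel, as in [CS, MS] for Riemannian and [EG] for Lorentzian metrics. The skew-torsion holonomy theorem [OR, Na] concerns the algebra generated by the torsion itself. A Berger-type classification without such hypotheses was asked for in [Ki] and is recorded as open in [CPR].

### 1.2. Main results

- In Section 2 we encode a spacetime with a parallel null direction by data on a hypersurface.
- In Section 3 we prove **Theorem 3.2**: every weakly irreducible subalgebra of $\mathfrak{so}(1,n+1)$ is the holonomy algebra of $\nabla$ on a smooth Cauchy complete spacetime with $H$ exact. If it fixes a spinor and its orthogonal part has rank at least two, it is the holonomy algebra of a supersymmetric configuration.
- In Sections 4 and 5 we prove **Theorem 5.4**, which lists the irreducible screen holonomy algebras of analytic Cauchy complete spacetimes with a parallel null vector field. They are the irreducible $\mathfrak h$ whose commutator algebra $[\mathfrak h,\mathfrak h]$ is that of an irreducible Riemannian holonomy algebra.
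- In Section 6 we prove **Theorem 6.1**, which determines the members of this list that admit parallel spinors or solutions of (1.1).

| Theorem | Category | Algebras that occur |
|---|---|---|
| 3.2 | Smooth | All weakly irreducible ones |
| 5.4 | Analytic, irreducible screen | Berger's list, $\mathfrak{sp}(m)\oplus\mathfrak u(1)$, five Hermitian families |
| 6.1 | Analytic, irreducible screen, supersymmetric | $\mathfrak{su}(m)$, $\mathfrak{sp}(m)$, $\mathfrak g_2$, $\mathfrak{spin}(7)$, $\mathfrak{sp}(2r)\oplus\mathfrak u(1)$ |

In the analytic category we do not treat reducible screen holonomy, or parallel null lines without parallel sections. We do not claim that our examples satisfy the second-order NS-NS equations.

### 1.3. Origin of the methods

We use Hitchin's description of $\nabla$ [Hi] and reduction of Courant algebroids in the spirit of [BCG]. The deformation in Section 3 is a TsT transformation [LM] with a variable parameter, related to the time-dependent Melvin twists of [HS]. The use of duality to produce holonomy groups was suggested in [Ki].

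Section 5 extends the observation that brackets of $\nabla$-parallel forms are parallel [HPS]. It works on a frame bundle, as do [KS, PS]. Section 4 uses double extensions [MR] and Kostant's criterion for symmetric pairs [Ko].

## 2. Reduction to the Cauchy hypersurface

In this section we describe the geometries of interest by a subbundle of the generalized tangent bundle of a hypersurface and one additional tensor.

### 2.1. Conventions

For a manifold $X$ with a closed three-form $H$, we equip $\mathbb TX=TX\oplus T^*X$ with the anchor $\rho\colon\mathbb TX\to TX$ and with
$$\langle V+\alpha,V'+\alpha'\rangle=\tfrac12\big(\alpha(V')+\alpha'(V)\big),$$
$$[V+\alpha,V'+\alpha']=[V,V']+\mathcal L_V\alpha'-\iota_{V'}d\alpha+\iota_{V'}\iota_VH .$$
The operator $[e,\cdot\,]$ is a derivation of both the bracket and the pairing. Moreover,
$$[e,e']+[e',e]=2d\langle e,e'\rangle,\qquad [e,fe']=f[e,e']+(\rho(e)f)e'.$$

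Let $C_-\subset\mathbb TM$ be a subbundle that $\rho$ maps isomorphically onto $TM$, and on which $-\langle\cdot,\cdot\rangle$ is Lorentzian. Put $C_+=C_-^\perp$. Then $C_\pm$ is the graph of $B\pm g$ for a two-form $B$ and a Lorentzian metric $g$. The transformation by $B$ changes the three-form by an exact term and brings $C_\pm$ to $\{V\pm V^\flat\}$. Identifying $C_\pm$ with $TM$, Hitchin's formula [Hi] for the resulting connection is
$$\nabla_qe=[q,e]_{C_+},\qquad q\in\Gamma(C_-),\ e\in\Gamma(C_+).$$

### 2.2. Screen data

**Definition 2.1.** A *screen datum* on an $(n+1)$-manifold $\Sigma$ consists of a closed three-form and a positive definite subbundle $S\subset\mathbb T\Sigma$ of rank $n$.

Put $C=S^\perp$. The anchor $\rho\colon C\to T\Sigma$ is onto. Its kernel is the line of one-forms annihilating $\rho(S)$, and we let $\kappa$ be a local generator of this line. The operators
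$$D_qs=[q,s]_S,\qquad D_sq=[s,q]_C,\qquad q\in\Gamma(C),\ s\in\Gamma(S),$$
are tensorial in their subscripts. For $\beta\in C^*$ we write $\beta^\sharp\in C$ for the dual vector, and $\langle\beta,\beta\rangle=\beta(\beta^\sharp)$.

Let $v$ be the coordinate on $\mathbb R$, and let $\beta$ be a $v$-dependent section of $C^*$. On an open set $M\subset\mathbb R\times\Sigma$ where $\beta(\kappa)\neq0$, define
$$C_-=\{\hat q=q+\beta(q)\partial_v:\ q\in C\}.$$

**Proposition 2.2.** *The bundle $C_-$ defines a Lorentzian metric and a closed three-form on $M$. The vector $K=\partial_v\in C_+$ is null, and $K^\perp=S\oplus\mathbb RK$ in $C_+$. For $v$-independent $s\in\Gamma(S)$,*
$$\nabla_{\hat q}K=-(\partial_v\beta)(q)\,K,\qquad \nabla_{\hat q}s=D_qs-(D_s\beta)(q)\,K.\tag{2.1}$$
*Let $\lambda$ and $f$ be functions on $\Sigma$, and put $t=v+\lambda$ and $\beta_\lambda=\beta+d\lambda\circ\rho$. Then $dt$ is timelike if and only if $\langle\beta_\lambda,\beta_\lambda\rangle>0$. In that case the metric induced on a level set of $t$ satisfies*
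$$|df|^2=\sum_a\big(\rho(e_a)f\big)^2+\frac{\big(\rho(\beta_\lambda^\sharp)f\big)^2}{\langle\beta_\lambda,\beta_\lambda\rangle},\tag{2.2}$$
*where $(e_a)$ is an orthonormal frame of $S$.*

*Proof.* The map $q\mapsto\hat q$ is isometric, and the anchor is injective on $C_-$ because $\beta(\kappa)\ne0$. Both $K$ and $S$ are orthogonal to $C_-$. For $v$-independent $q$ we have
$$[\hat q,K]=-(\partial_v\beta)(q)K,\qquad[\hat q,s]=D_qs-D_sq-\rho(s)(\beta(q))K.$$
Since $D_sq\equiv-\beta(D_sq)K$ modulo $C_-$, this gives (2.1).

The form $dt$ restricts to $\beta_\lambda$ on $C_-$. Therefore $g^{-1}(dt,dt)=-\langle\beta_\lambda,\beta_\lambda\rangle$ and $g^{-1}(df,dt)=-\rho(\beta^\sharp_\lambda)f$. As $Kf=0$, we also have $g^{-1}(df,df)=\sum_a(\rho(e_a)f)^2$. Formula (2.2) follows. ∎

**Proposition 2.3.** *Suppose that $(M,g,H)$ has a $\nabla$-parallel null vector field $K$ and a spacelike Cauchy hypersurface $\Sigma$. Then $M$ is an open neighbourhood of $\{0\}\times\Sigma$ in a spacetime $\mathbb R\times\Sigma$ as in Proposition 2.2, with $\beta$ independent of $v$.*

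*Proof.* The equation $\nabla K=0$ says that $K$ is Killing and $dK^\flat=\iota_KH$. Hence $\mathcal L_KH=0$ and $[K+K^\flat,\cdot\,]=\mathcal L_K$. Every maximal integral curve of $K$ meets $\Sigma$ exactly once. Thus $M$ embeds in $\mathbb R\times\Sigma$ with $K=\partial_v$, and $g$ and $H$ extend invariantly.

The transformation by the invariant two-form $-dv\wedge K^\flat$ takes $K+K^\flat$ to $\partial_v$. This section still acts by the Lie derivative, so the new three-form is pulled back from $\Sigma$. The bundle $C_-$ is orthogonal to $\partial_v$ and does not contain it. It therefore projects isometrically onto a subbundle $C\subset\mathbb T\Sigma$, and we take $S=C^\perp$. ∎

We complete $K$ and $(e_a)$ to a null frame $(K,e_a,\bar K)$ of $C_+$.

**Lemma 2.4.** *Let $\beta$ be independent of $v$. Let $\varepsilon$ be a spinor with constant coefficients in the null frame, annihilated by $K$ and by the values of the connection form of $D$ on $S$. Given a positive density $\mu$ on $\Sigma$, define $\phi$ by $e^{-\phi}\mathrm{vol}_g=dv\otimes\mu$. Then $\nabla\varepsilon=0$ and*
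$$(H-d\phi)\cdot\varepsilon=\Big(\sum_a\operatorname{div}_\mu(\rho e_a)\,e_a-\Theta\Big)\cdot\varepsilon,\qquad\Theta(e_a,e_b,e_c)=\langle[e_a,e_b],e_c\rangle .$$

*Proof.* By (2.1), the connection form $\omega$ of $\nabla$ in the null frame $(E_A)$ annihilates $\varepsilon$. Hence $\nabla\varepsilon=0$.

Put $\Theta_{ABC}=\langle[E_A,E_B],E_C\rangle$. The Koszul formula gives $\sum_AE^A\wedge\omega(E_A)=\Theta+H$. The one-form part of the Clifford product $\sum_AE^A\cdot\omega(E_A)$ is $-\sum_A\operatorname{div}_g(E_A)E^A$. Applying this product to $\varepsilon$ gives the stated formula, with sums over the whole null frame.

The components with argument $K$ vanish, since the frame and the density are independent of $v$. The remaining components with argument $\bar K$ carry a Clifford factor $K$, which kills $\varepsilon$. ∎

## 3. Realization of the weakly irreducible algebras

In this section we build screen data from pulses, each of which contributes one prescribed element to the holonomy algebra.

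Write $(\alpha,\xi,p)\in\mathfrak{sim}(n)=(\mathbb R\oplus\mathfrak{so}(n))\ltimes\mathbb R^n$ for the endomorphism with $K\mapsto\alpha K$ and $s\mapsto\xi s+\langle p,s\rangle K$. By [DO, BI], a weakly irreducible subalgebra $\mathfrak w\neq\mathfrak{so}(1,n+1)$ is conjugate to $\mathfrak w_0\ltimes\mathbb R^m$, where one of the following holds.

- $m=n$, and $\mathfrak w_0$ is any subalgebra of $\mathbb R\oplus\mathfrak{so}(n)$.
- $0<m<n$ and $\mathfrak w_0=\{(0,\xi,\psi(\xi)):\xi\in\mathfrak h\}$. Here $\mathfrak h\subset\mathfrak{so}(m)$, and $\psi\colon\mathfrak h\to\mathbb R^{n-m}$ is onto and vanishes on $[\mathfrak h,\mathfrak h]$.

The projection $\mathfrak h$ of $\mathfrak w$ to $\mathfrak{so}(n)$ is its *orthogonal part*.

### 3.1. Pulses

Let $\Sigma=I\times\mathbb R^n$, with coordinates $(u,x)$ and vanishing three-form. Let $S_0$ be spanned by the sections $\partial_a+dx^a$. Its complement $C_0$ is spanned by $\partial_a-dx^a$, $\partial_u$ and $du$.

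Fix $\xi\in\mathfrak{so}(n)$ and a function $\chi(u)$. Let $Y=\xi x$ be the rotation vector field, and let $Z$ be one of
$$\text{(T)}\quad Z=\chi\,\partial_u,\qquad\qquad\text{(M)}\quad Z=\chi\,\partial_z+\chi'z\,du .$$
In case (M), $z$ is a Euclidean coordinate with $\xi\partial_z=0$.

All brackets and pairings among $Y$ and $Z$ vanish, and both preserve $S_0$ and $C_0$. The section $Z$ commutes with every $\partial_a+dx^a$, while $Y$ acts on the sections $\partial_a\pm dx^a$ by $-\xi$. Put $Y^*=2\langle Y,\cdot\rangle$ and $Z^*=2\langle Z,\cdot\rangle$. The orthogonal map
$$\Psi e=e+Y^*(e)Z-Z^*(e)Y$$
defines a screen datum $S=\Psi S_0$, which equals $S_0$ outside the support of $\chi$.

Let $e_a,\bar e_a,U,\eta$ be the images under $\Psi$ of $\partial_a+dx^a$, $\partial_a-dx^a$, $\partial_u$, $du$. Let $\bar e^a,U^*,\eta^*$ be the dual frame of $C^*$. Then
$$\langle\beta,\beta\rangle=4\beta(U)\beta(\eta)-\sum_a\beta(\bar e_a)^2 .$$
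In case (T) we have $\rho e_a=\partial_a+\chi Y_a\partial_u$ and $\kappa=du-\chi Y^\flat$. In case (M) we have $\kappa=\eta=du$ and
$$\rho e_a,\ \rho\bar e_a=\partial_a\pm\chi(Y_a\partial_z-\delta_{az}Y),\qquad\rho U=\partial_u-\chi'zY.$$
In both cases $\eta^*(\kappa)=1$.

**Lemma 3.1.** *We have $D_qe_a=\gamma(q)\,\xi e_a$, where*
$$\gamma=\chi\,\eta^*\ \text{ in case (T)},\qquad\gamma=-\chi\,\bar e^z+\chi'z\,U^*\ \text{ in case (M)}.$$
*In case (M), $\Theta=\chi\,e^z\wedge\xi$. Moreover, for every direction $\partial_w\in\ker\xi$, the operator $D_{e_w}$ annihilates $\bar e^z$, $U^*$ and $\eta^*$.*

*Proof.* For arbitrary sections $e,e'$ we have $[e,Y]=-[Y,e]+d(Y^*e)$ and
$$Y^*[e,e']=\rho(e)(Y^*e')-\rho(e')(Y^*e)+2\langle[Y,e],e'\rangle .$$
The same identities hold for $Z$. Expanding $[\Psi e,\Psi e']$ with the Leibniz rule gives
$$\begin{aligned}\Psi^{-1}[\Psi e,\Psi e']={}&[e,e']+Y^*(e)[Z,e']-Z^*(e)[Y,e']-Y^*(e')[Z,e]+Z^*(e')[Y,e]\\&-2\langle[Y,e],e'\rangle Z+2\langle[Z,e],e'\rangle Y.\end{aligned}$$
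Take $e$ and $e'$ in the constant frames of $S_0$ and $C_0$. If one lies in each bundle, the last two terms vanish. Omitting $\Psi$ from the notation, we obtain
$$D_qs=Z^*(q)\,\xi s,\qquad D_sq=Y^*(s)[Z,q]-Z^*(s)[Y,q].$$
The first formula gives $\gamma=Z^*|_C$. The second gives the last claim, because $Y^*(e_w)=0$. Taking both sections in $S_0$ gives $\Theta=Z^*|_S\wedge\xi$. ∎

### 3.2. The realization theorem

**Theorem 3.2.** *Let $\mathfrak w\subset\mathfrak{so}(1,n+1)$ be weakly irreducible.*

1. *There is a smooth Cauchy complete Lorentzian manifold with an exact three-form $H$ on which $\nabla$ has holonomy algebra $\mathfrak w$.*
2. *Suppose that $\mathfrak w$ annihilates a non-zero spinor and that its orthogonal part has rank at least two. Then this manifold can be chosen to carry a supersymmetric configuration.*

*Proof.* De Sitter space realizes $\mathfrak{so}(1,n+1)$, so let $\mathfrak w=\mathfrak w_0\ltimes\mathbb R^m$. Write $x=(y,w)\in\mathbb R^m\times\mathbb R^{n-m}$.

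Choose a basis $\zeta_1,\dots,\zeta_N$ of $\mathfrak w_0$, with $\mathfrak{so}(n)$-components $\xi_j$. Choose consecutive disjoint intervals $I_1,\dots,I_{N+1}\subset I$. For $j\le N$ we place a pulse $(\xi_j,\chi_j)$ over $I_j$, with associated form $\gamma_j$, and elsewhere we keep $S_0$. Except in Case C below, $\chi_j\neq0$ has compact support in $I_j$. We will choose $\beta$ and $\lambda$ with the following properties.

(a) Modulo $\mathbb R^m$, the connection form (2.1) is $\gamma_j\otimes\zeta_j$ over $I_j$ for $j\le N$, and it vanishes elsewhere.

(b) The hypersurface $\Sigma_0=\{v+\lambda=0\}$ is spacelike and complete.

For (b) we use the proper function $f=\log(1+|x|^2)+\ell(u)$. Here $\ell\ge0$ is proper on $I$ and constant on the intervals carrying pulses of type (T). The formulas for $\rho e_a$ show that the first sum in (2.2) is bounded. So (b) holds once $\langle\beta_\lambda,\beta_\lambda\rangle$ is positive and at least $(\rho(\beta_\lambda^\sharp)f)^2$ along $\Sigma_0$.

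Adding $F\,\kappa\circ\rho$ to $\beta$ changes neither $\beta(\kappa)$ nor $\rho(\beta_\lambda^\sharp)$. It increases $\langle\beta_\lambda,\beta_\lambda\rangle$ by $4F\beta(\kappa)$. Outside the pulses of type (T), $\kappa\circ\rho=U^*$.

*Case A: $m=n$.* Write $\zeta_j=(\alpha_j,\xi_j,0)$. Take $I=\mathbb R$ and $\lambda=0$, and use pulses of type (T) in which each $\chi_j$ has a simple zero. Put
$$\beta=\eta^*-v\sum_j\alpha_j\gamma_j+F\,\kappa\circ\rho .$$
Then (a) holds, and (b) holds for a sufficiently large function $F$ on $\Sigma$.

*Case B: $\mathfrak w_0=\{(0,\xi,\psi(\xi))\}$, and $\mathfrak h$ is spanned by elements with a non-trivial kernel in $\mathbb R^m$.* We allow $m=n$ here. The spanning condition holds whenever $\operatorname{rank}\mathfrak h\geq2$. Indeed, there are then two non-proportional weights, and their kernels span a Cartan subalgebra.

Choose the $\xi_j$ with such kernels, and use pulses of type (M) with $\partial_z\in\mathbb R^m$. Take $I=(-\frac\pi2,\frac\pi2)$ and $|\chi_j|\,|\psi(\xi_j)|\le\frac12$. With $\psi_j=\langle\psi(\xi_j),w\rangle$, put
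$$\beta=\eta^*-\sum_j\psi_j\gamma_j+F(u,y)\,U^*,\qquad\lambda=\tfrac12|w|^2\tan u .$$
Lemma 3.1 gives (a). There is a constant $c$ such that
$$\langle\beta_\lambda,\beta_\lambda\rangle=4F+(2+\tan^2u)|w|^2-\sum_j\big(\chi_j^2\psi_j^2+4\chi_j'z\,\psi_j\big)\geq4F-c|y|^2+|w|^2 .$$
Since $Yf=0$, we also have
$$|\rho(\beta_\lambda^\sharp)f|\le2|\ell'|+\tfrac12|w|+2|\tan u| .$$
Thus (b) holds for sufficiently large $F(u,y)$.

*Case C: $m<n$, and $\mathfrak h$ has rank one.* Since $\psi$ is onto, $\mathfrak h=\mathbb R\xi$ and $n=m+1$. Normalize $\xi$ so that $\psi(\xi)=\partial_z$ is a unit vector of $\mathbb R^{n-m}$.

On $I=(-1,1)$, use a single pulse of type (M), with $\chi=e^{1/u}$ for $u<0$ and $\chi=0$ for $u\geq0$. Take $\lambda=0$ and
$$\beta=\eta^*+\chi z\,\bar e^z+\big(F(u,|y|^2)-\tfrac12\chi'z^2\big)U^* .$$
Then $D_{e_z}\beta=-\gamma$, which gives (a). Furthermore,
$$\langle\beta,\beta\rangle=4F-(2\chi'+\chi^2)z^2\geq4F,\qquad|\rho(\beta^\sharp)f|\le2|\ell'|+2 .$$
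Again (b) holds for large $F$.

*The spacetime.* In each case we also arrange that the $y$-Hessian of $F$ is non-degenerate at some point over $I_{N+1}$. On the open set where $\beta(\kappa)\ne0$ and $dt$ is timelike, $\Sigma_0$ is acausal. Its domain of dependence $M$ is therefore an open neighbourhood of $\Sigma_0$ with Cauchy hypersurface $\Sigma_0$. By (b), $M$ is Cauchy complete, and $H$ is exact by construction.

*Its holonomy.* By (a), the holonomy algebra lies in $\mathfrak w$. Over $I_{N+1}$, the connection form has the components $-\partial_aF\,du$ in $\mathbb R^m$ and no others. Its curvature spans the ideal $\mathbb R^m$, which therefore belongs to the holonomy algebra.

Regard $\gamma_j$ as a one-form on $M$. We claim that $d\gamma_j\neq0$ at some point of $\Sigma_0$. For type (T), at a simple zero of $\chi_j$ we have $d\gamma_j=\chi_j'\,du\wedge\eta^*$, and $\eta^*(\partial_v)\neq0$. For type (M), the restriction of $\gamma_j$ to $\{Y=0\}$ is $-\chi_jdz+\chi_j'z\,du$, with differential $-2\chi_j'\,du\wedge dz$. This proves the claim.

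Modulo $\mathbb R^m$, the holonomy algebra at a point over $I_1$ thus contains $\zeta_1$. For each $j$ it also contains a conjugate of $\zeta_j$ by an element of $\exp(\mathbb R\zeta_1)\cdots\exp(\mathbb R\zeta_{j-1})$. By induction it contains every $\zeta_j$. This proves (1).

*Supersymmetry.* Suppose that $\mathfrak w$ annihilates $\varepsilon\ne0$. The translations in $\mathfrak w$ force $K\cdot\varepsilon=0$. On the kernel of $K$, the element $(\alpha,\xi,p)$ acts as $\xi\pm\alpha/2$, and $\xi$ has imaginary eigenvalues. Hence $\alpha=0$ and $\xi\cdot\varepsilon=0$, and Case B applies.

The vector fields $\rho e_a$ preserve the density $du\,dx$. Since $\xi_j\partial_z=0$, we have $\Theta\cdot\varepsilon=\sum_j\chi_j\,e^z\cdot\xi_j\cdot\varepsilon=0$. Lemma 2.4 gives (1.1) with $\varphi=d\phi$. ∎

## 4. Metric Lie algebras and isotropy irreducible pairs

This section contains the algebra needed in the analytic case. Let $V=\mathbb R^n$, let $\mathfrak g\subset\mathfrak{so}(V)$ be irreducible, and put $k=\dim\mathfrak g$. Define
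$$\delta\colon V^*\otimes\mathfrak g\to\wedge^3V^*,\qquad\delta A(a,b,c)=\langle A_ab,c\rangle+\langle A_bc,a\rangle+\langle A_ca,b\rangle,$$
and let $\mathcal P(\mathfrak g)=\ker\delta$. For an s-representation, $\mathcal P(\mathfrak g)$ contains the contractions of the curvature tensor, so it is non-zero.

Leistner's theorem [Le] states that a subalgebra $\mathfrak b\subset\mathfrak{so}(V)$ spanned by the values of the elements of $\mathcal P(\mathfrak b)$ is a Riemannian holonomy algebra.

**Lemma 4.1.** *If $\mathcal P(\mathfrak g)\neq0$, then $\mathfrak g$ is a Riemannian holonomy algebra or $\mathfrak{sp}(m)\oplus\mathfrak u(1)\subset\mathfrak{so}(4m)$.*

*Proof.* The values of the elements of $\mathcal P(\mathfrak g)$ span a non-zero ideal $\mathfrak b$, to which Leistner's theorem applies. The de Rham factors of $\mathfrak b$ are $\mathfrak g$-invariant, so $\mathfrak b$ is irreducible.

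If $\mathfrak g\neq\mathfrak b$, then $\mathfrak b$ commutes with an orthogonal complex structure that it does not contain. By Berger's list, $\mathfrak b$ is $\mathfrak{su}(m)$ or $\mathfrak{sp}(m)$. Hence $\mathfrak g$ is $\mathfrak u(m)$, $\mathfrak{sp}(m)\oplus\mathfrak{sp}(1)$ or $\mathfrak{sp}(m)\oplus\mathfrak u(1)$. ∎

**Proposition 4.2.** *Let $\mathfrak d$ be a Lie algebra with an invariant scalar product of signature $(n+k,k)$. Suppose that $\mathfrak g$ is an isotropic subalgebra, that $\operatorname{ad}\mathfrak g$ generates a compact group, and that $\mathfrak g^\perp/\mathfrak g\cong V$. If $V$ is not an s-representation, then one of the following holds.*

(I) *$\mathfrak d=\mathfrak g\ltimes\mathfrak n$ with $\mathfrak n$ nilpotent. The ideal $\mathfrak i=\mathfrak n^\perp\cong\mathfrak g^*$ is central in $\mathfrak n$, and $\mathfrak n/\mathfrak i$ is positive definite.*

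(II) *$\mathfrak d=\mathfrak u\oplus\mathfrak k$ is a sum of a positive definite and a negative definite ideal. The algebra $\mathfrak u$ is simple, and $\mathfrak g$ is the graph of an embedding $\mathfrak k\subset\mathfrak u$. The pair $(\mathfrak u,\mathfrak k)$ is not symmetric, and $\mathfrak u/\mathfrak k$ is irreducible.*

*Proof.* Every isotropic vector of $\mathfrak g^\perp$ lies in $\mathfrak g$. Let $\mathfrak i$ be a maximal isotropic ideal. If $\xi\in\mathfrak i\cap\mathfrak g^\perp$, then $\xi\in\mathfrak g$ and $[\xi,\mathfrak g^\perp]\subset\mathfrak i\cap\mathfrak g^\perp\subset\mathfrak g$. So $\xi$ acts trivially on $V$, and $\xi=0$.

Thus $\mathfrak g=\mathfrak g_1\oplus\mathfrak g_2$, where $\mathfrak g_2=\mathfrak g\cap\mathfrak i^\perp$ and $\mathfrak i\cong\mathfrak g_1^*$. As a $\mathfrak g$-module, the metric Lie algebra $\mathfrak d'=\mathfrak i^\perp/\mathfrak i$ is $\mathfrak g_2\oplus V\oplus\mathfrak g_2^*$.

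By maximality, $\mathfrak d'$ has no isotropic $\mathfrak d$-submodule, so it is an orthogonal sum of minimal $\mathfrak d$-invariant ideals. Each of them is abelian or semisimple, since radicals and commutator algebras are invariant under derivations. Therefore $\mathfrak d'=\mathfrak s\oplus\mathfrak z$, with $\mathfrak s$ semisimple and $\mathfrak z$ central.

*Suppose that $\mathfrak g_1$ and $\mathfrak g_2$ are both non-zero.* The algebra $\mathfrak g_2$ acts trivially on $\mathfrak z$, so $V$ does not occur in $\mathfrak z$. Hence $\mathfrak g_1$ acts trivially on $\mathfrak z$ and faithfully on $\mathfrak s$. Derivations of $\mathfrak s$ are inner, so $\mathfrak g_1$ embeds equivariantly in $\mathfrak s$.

Since $\mathfrak g_2$ acts trivially on $\mathfrak g_1$, the module $\mathfrak g_1$ embeds in $\mathfrak g_2\oplus\mathfrak g_2^*$. It is therefore a trivial module, and both ideals have non-zero centre. This is impossible, because the centre of an irreducible subalgebra of $\mathfrak{so}(V)$ has dimension at most one.

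*Suppose that $\mathfrak g_2=0$.* Then $\mathfrak d'\cong V$ is abelian or semisimple. In the semisimple case, $\mathfrak g$ is an invariant subspace of $\operatorname{ad}\mathfrak d'\cong V$, so $V$ is the adjoint representation. That is an s-representation. Hence $\mathfrak d'$ is abelian. Invariance of the scalar product gives $[\mathfrak i,\mathfrak i^\perp]=0$, and we obtain (I) with $\mathfrak n=\mathfrak i^\perp$.

*Suppose that $\mathfrak g_1=0$.* Then $\mathfrak d$ is reductive with definite centre. Assume that it has a non-compact simple ideal $\mathfrak s_1$. Choose a maximal compact subalgebra $\mathfrak k_1\subset\mathfrak s_1$ containing the projection of $\mathfrak g$. On $\mathfrak k_1$, the scalar product is a real multiple of the Killing form of $\mathfrak s_1$.

If this multiple is zero, then $\mathfrak k_1\subset\mathfrak g$ and $\mathfrak g^\perp\subset\mathfrak k_1\oplus\mathfrak s_1^\perp$. So $\mathfrak k_1$ acts trivially on $V$, which is impossible.

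Otherwise, $\mathfrak p=\mathfrak s_1\cap\mathfrak k_1^\perp$ embeds in $V$, so $\mathfrak g^\perp=\mathfrak g\oplus\mathfrak p$. An element of $\mathfrak k_1$ orthogonal to $\mathfrak g$ then lies in $\mathfrak g$, and it vanishes because $\mathfrak k_1$ is definite. Thus $\mathfrak g$ projects onto $\mathfrak k_1$, and $V\cong\mathfrak s_1/\mathfrak k_1$ is an s-representation, which is excluded.

Consequently $\mathfrak d$ is compact, and it splits into a positive ideal $\mathfrak u$ and a negative ideal $\mathfrak k$. The subalgebra $\mathfrak g$ is the graph of an embedding $\mathfrak k\subset\mathfrak u$ with $\mathfrak u/\mathfrak k\cong V$. If $\mathfrak u$ were a sum of two non-zero ideals, irreducibility and faithfulness would make $\mathfrak k$ the graph of an isomorphism between them. Then $V$ would again be the adjoint representation. This gives (II). ∎

**Lemma 4.3.** *Let $(\mathfrak u,\mathfrak k)$ be as in (II). Then $\mathfrak k$ is semisimple. For every isometric homomorphism $\sigma'\colon\mathfrak k\to\mathfrak u$, some non-zero $X\in\mathfrak k$ is conjugate to $\sigma'(X)$ under an inner automorphism of $\mathfrak u$.*

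*Proof.* We use the classification of these pairs; see [Wo] and [Be, Tables 7.106 and 7.107]. In every entry $\mathfrak k$ is semisimple.

*Exceptional pairs.* Suppose that $\mathfrak u$ is exceptional or that the pair is $(\mathfrak{so}(7),\mathfrak g_2)$. Then $\mathfrak k$ has a simple ideal of Dynkin index one, except for
$$\mathfrak{su}(2)\subset\mathfrak g_2,\qquad\mathfrak g_2\subset\mathfrak e_6,\qquad\mathfrak{su}(3)\subset\mathfrak e_6,\qquad\mathfrak{su}(3)\subset\mathfrak e_7,$$
which have indices $28$, $3$, $9$ and $21$. By [Dy], $\mathfrak u$ has exactly one conjugacy class of three-dimensional simple subalgebras with the index in question. These classes are the long-root class, the principal class, $3A_1$, $2A_2+A_1$ and $A_4+A_1$, respectively. Since $\sigma'$ preserves the index, we take for $X$ the highest coroot of that ideal.

*Classical pairs.* In the remaining cases $\mathfrak u$ is $\mathfrak{so}(W)$, $\mathfrak{su}(W)$ or $\mathfrak{sp}(W)$. Let $\mathfrak c$ be the corresponding algebra of imaginary scalars, namely $0$, $\mathfrak u(1)$ or $\mathfrak{sp}(1)$. The action $\sigma$ of $\mathfrak a=\mathfrak k\oplus\mathfrak c$ on the real vector space $W$ is an s-representation [WZ]. Extend $\sigma'$ to $\mathfrak a$ by the identity of $\mathfrak c$. Then $\sigma$ and $\sigma'$ have the same trace form.

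Given an invariant scalar product on $\mathfrak a$, let $\sigma_\alpha$ be the images of an orthonormal basis, and put
$$\Omega_{ijkl}=\sum_\alpha\big((\sigma_\alpha)_{ij}(\sigma_\alpha)_{kl}+(\sigma_\alpha)_{jk}(\sigma_\alpha)_{il}+(\sigma_\alpha)_{ki}(\sigma_\alpha)_{jl}\big).$$
The equation $\Omega=0$ is the Jacobi identity that makes $\mathfrak a\oplus W$ a compact symmetric pair [Ko]. Fix the scalar product for which it holds. With $\mathcal C=\sum_\alpha\sigma_\alpha^2$, expanding the square gives
$$\sum\Omega_{ijkl}^2=3\sum_{\alpha,\beta}(\operatorname{tr}\sigma_\alpha\sigma_\beta)^2-3\sum_{\alpha,\beta}\operatorname{tr}[\sigma_\alpha,\sigma_\beta]^2-6\operatorname{tr}\mathcal C^2 .$$
The first two terms, and $\operatorname{tr}\mathcal C$, depend only on the trace form. As $\mathcal C$ is scalar, the Cauchy–Schwarz inequality gives $\operatorname{tr}\mathcal C'^2\geq\operatorname{tr}\mathcal C^2$ for $\sigma'$. Hence $\Omega'=0$ and $\mathcal C'$ is scalar. So $\sigma'$ is the isotropy representation of a product of irreducible compact symmetric spaces.

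This product has only one factor. That is clear if $\mathfrak a$ is simple, and also if $\mathfrak c\neq0$, because $\mathfrak c$ fixes no vector. The only other entry is $\mathfrak a=\mathfrak{sp}(1)\oplus\mathfrak{sp}(r)$, with $r\geq3$ and $\dim W=4r$. There, every s-representation of $\mathfrak{sp}(r)$ has dimension at least $(r-1)(2r+1)>4r$.

In Cartan's list, an irreducible compact symmetric pair is determined by its isotropy algebra and its dimension. Therefore $\sigma'$ is equivalent to $\sigma\circ\theta$, for an automorphism $\theta$ of $\mathfrak a$ that preserves the trace form.

Let $X$ be the highest coroot of a simple ideal of $\mathfrak k$ of largest rank. If $\theta$ moves this ideal, there are two possibilities. Either it exchanges two copies of $\mathfrak{su}(2)$ with equal trace forms, which then act with equal spins, or it exchanges the factors of $\mathfrak{su}(p)\oplus\mathfrak{su}(p)$ on $\mathbb C^p\otimes\mathbb C^p$. In every case $\sigma(X)$ and $\sigma'(X)$ have the same spectrum on $W$.

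This spectrum is symmetric under sign, so it determines the conjugacy class in $\mathfrak{su}(W)$ and in $\mathfrak{sp}(W)$. For $\mathfrak{so}(W)$ it suffices to check that $0$ is an eigenvalue. Here the chosen ideal has rank at least two, so it has a root that takes the value $1$ on $X$. Hence some weight of $W$ is even on $X$, and $0$ is an eigenvalue by the representation theory of $\mathfrak{sl}_2$. ∎

## 5. The analytic classification

In this section $(M,g,H)$ is real analytic and Cauchy complete. It has a parallel null vector field $K$, and its screen holonomy $\mathfrak h$ is irreducible.

For an analytic connection, the holonomy algebra equals the infinitesimal holonomy algebra at every point [KN, Chapter II, §10]. This is our only use of analyticity. In particular, $\mathfrak h$ does not change when we pass to the spacetime $\mathbb R\times\Sigma$ of Proposition 2.3, which is locally isomorphic to $M$, or to its universal cover. We therefore assume that $M=\mathbb R\times\Sigma$, with $\Sigma$ complete and simply connected.

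### 5.1. The structure group on the Cauchy hypersurface

Let $\mathcal F\to\Sigma$ be the orthonormal frame bundle of $S$. The operator $D$ assigns to each $q\in C$ a vector $X_q$ on $\mathcal F$ that lifts $\rho(q)$. By (2.1), the screen connection $\omega$ on $\mathbb R\times\mathcal F$ has the horizontal vectors $X_q+\beta(q)\partial_v$.

Put $\Lambda=\omega(\partial_v)$. For $v$-independent $s$ we have $\nabla_Ks=H(K,s,\cdot)$. Thus $\Lambda$ is the screen component of $\iota_KH$.

**Lemma 5.1.** *There is an element $N\in\mathfrak h^\perp$ centralizing $\mathfrak h$ such that $\Lambda\in N+\mathfrak h$ on the holonomy bundle. Let $G$ be the connected group with Lie algebra $\mathfrak g=\mathfrak h+\mathbb RN$. Then $G$ is compact, and there is a principal $G$-subbundle $P\subset\mathcal F$ tangent to all the $X_q$. Any two points of $P$ are joined by a curve tangent to these vectors.*

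*Proof.* The field $\partial_v$ preserves $\omega$. The horizontal derivatives of $\Lambda$ are therefore curvature values, which lie in $\mathfrak h$ on the holonomy bundle $\hat P$. So the $\mathfrak h^\perp$-component $N$ of $\Lambda$ is constant on $\hat P$. By equivariance it centralizes $\mathfrak h$.

The group $G$ is compact because it is connected and irreducible. The bundle $\hat P\cdot G$ is tangent to $\partial_v$, so it has the form $\mathbb R\times P$. The elements $\gamma\in G$ for which a given $p$ can be joined to $p\gamma$ form a subgroup. It contains the holonomy group and $\exp(\mathbb R\Lambda(p))$, so it is $G$. ∎

### 5.2. A Lie algebra of chiral sections

Equip $\mathbb TP$ with the pulled-back three-form, and identify $\mathfrak g$ with its fundamental vector fields. Lift $q=\rho(q)+\alpha\in C$ to $\tilde q=X_q+\pi^*\alpha$. These lifts form a $G$-invariant subbundle $\tilde C$ isometric to $C$. Its complement $\tilde C^\perp$ has signature $(n+k,k)$. Define
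$$\mathfrak d=\{e\in\Gamma(\tilde C^\perp):\ [e,\Gamma(\tilde C)]\subset\Gamma(\tilde C)\}.$$

The pairing of two elements of $\mathfrak d$ is annihilated by every $X_q$, so it is constant by Lemma 5.1. The derivation properties of the bracket then show that $\mathfrak d$ is a Lie algebra with an invariant symmetric form. It contains $\mathfrak g$.

**Proposition 5.2.** *If $\mathcal P(\mathfrak g)=0$, then evaluation $\mathfrak d\to\tilde C_p^\perp$ is an isomorphism for every $p\in P$. The algebra $\mathfrak d$ is generated by elements with complete anchors, and it satisfies the hypotheses of Proposition 4.2.*

*Proof.* The quotient of $TP\oplus\pi^*T^*\Sigma$ by $\mathfrak g$ is $\pi^*\mathbb T\Sigma$. Using any principal connection, we lift the tautological sections $p\mapsto pa$ of $\pi^*S$, for $a\in V$, to sections $s_a$ of $\tilde C^\perp$. They satisfy
$$\langle s_a,s_b\rangle=\langle a,b\rangle,\qquad\langle s_a,\xi\rangle=0,\qquad[\xi,s_a]=s_{\xi a}\qquad(\xi\in\mathfrak g).$$
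Brackets of invariant sections descend to $\mathbb T\Sigma$, and $X_q$ is horizontal for $D$. Therefore
$$[\tilde q,s_a]\equiv B_q(a)\pmod{\tilde C},\qquad B_q\in V^*\otimes\mathfrak g .$$

Consider the equivariant three-form $\Theta(a,b,c)=\langle[s_a,s_b],s_c\rangle$. For a $\mathfrak g$-valued function $\xi$ and a section $\tilde q'$ of $\tilde C$, we have
$$\langle[\xi,s_a],s_b\rangle=\langle[s_a,s_b],\xi\rangle=\langle\xi a,b\rangle,\qquad\langle[\tilde q',s_a],s_b\rangle=\langle[s_a,s_b],\tilde q'\rangle=0 .$$
These identities have two consequences. First, replacing $s_a$ by $s_a+A_a$, for an equivariant function $A\colon P\to V^*\otimes\mathfrak g$, replaces $\Theta$ by $\Theta+\delta A$. Second, since $[\tilde q,\cdot\,]$ is a derivation,
$$X_q(\Theta)=\delta B_q .$$

Choose $A$ so that $\Theta$ takes values in $(\operatorname{im}\delta)^\perp$. Then $\delta B_q=0$, and $B_q=0$ because $\mathcal P(\mathfrak g)=0$. Hence $s_a\in\mathfrak d$.

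The functionals $\xi\mapsto\langle[s_a,s_b],\xi\rangle=\langle\xi a,b\rangle$ span $\mathfrak g^*$. So $\mathfrak g$, the $s_a$ and their brackets contain $n+2k$ sections with a constant, non-degenerate Gram matrix. These sections form a frame of $\tilde C^\perp$. Every element of $\mathfrak d$ has constant pairings with this frame, so they are a basis of $\mathfrak d$.

Finally, $\rho\colon S\to T\Sigma$ is an isometric embedding for the metric induced on $\Sigma$. The integral curves of $\rho(s_a)$ therefore project to curves of constant speed. Since $\Sigma$ is complete and $G$ is compact, they are defined for all times. ∎

**Proposition 5.3.** *If $n\geq3$, then $\mathcal P(\mathfrak g)\neq0$.*

*Proof.* Suppose that $\mathcal P(\mathfrak g)=0$. The anchor is an infinitesimal action of $\mathfrak d$ on $P$. Its stabilizer $\mathfrak l_p=\tilde C_p^\perp\cap T_p^*P$ is the annihilator of $\rho(\tilde C_p)$, and it is isotropic. It has dimension $k$ where $X_\kappa=0$, and dimension $k-1$ elsewhere.

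Since $G$ acts freely, $\mathfrak l_p\cap\mathfrak g=0$ for all $p$. The flow of a complete generator $e$ carries $\mathfrak l_p$ to $\exp(-t\operatorname{ad}e)\,\mathfrak l_p$. Therefore
$$\theta(\mathfrak l_p)\cap\mathfrak g=0\quad\text{for every inner automorphism }\theta\text{ of }\mathfrak d.\tag{5.1}$$
We exclude the two cases of Proposition 4.2.

*Case (II).* The algebra $\mathfrak l_p$ projects injectively to a subalgebra of $\mathfrak k$ of codimension at most one. As $\mathfrak k$ is compact and semisimple, this subalgebra is $\mathfrak k$. So $\mathfrak l_p$ is the graph of an isometric homomorphism $\mathfrak k\to\mathfrak u$, and Lemma 4.3 contradicts (5.1).

*Case (I).* Put $\mathfrak j_p=\mathfrak l_p\cap\mathfrak i$, and let $\mathfrak t_p\subset\mathfrak g$ be its annihilator. Then $\mathfrak t_p$ is the image of $\mathfrak l_p^\perp$ in $\mathfrak d/\mathfrak n=\mathfrak g$. Let $\mathfrak t_p^0$ be the image of $\mathfrak l_p$.

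Since $\mathfrak n/\mathfrak i$ is definite, $\mathfrak l_p\cap\mathfrak n=\mathfrak j_p$. Hence $\mathfrak t_p^0$ has codimension $k-\dim\mathfrak l_p\le1$ in $\mathfrak t_p$, and it normalizes $\mathfrak t_p$.

By Malcev's theorem, every semisimple subalgebra of $\mathfrak d$ is conjugate into $[\mathfrak g,\mathfrak g]$. So (5.1) forces $\mathfrak l_p$ to be solvable. It follows that $\mathfrak t_p$ is a solvable subalgebra of the compact algebra $\mathfrak g$, and hence is abelian.

We now show that $\mathfrak h\subset\mathfrak t_p$ for a suitable $p$. Work on an open set where $\dim\mathfrak l_p$ and $\dim\mathfrak j_p$ are constant. There the spaces $\mathfrak j_p$ form a bundle $\mathcal J$ of one-forms that annihilate all the $X_q$.

Let $s$ be a local section of $\mathcal J$, and fix a section $q$ of $C$. Regard $s$ also as an $\mathfrak i$-valued function, with derivative $\dot s$ along $X_q$. Then
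$$\mathcal L_{X_q}s=[\tilde q,s]=\dot s+c_q,\qquad c_q\in\tilde C .\tag{5.2}$$
We claim that $\dot s\in\mathfrak j_p$.

- Suppose that $\dim\mathfrak l_p=k$. The left side of (5.2) is a one-form, so it is orthogonal to $\mathfrak l_p$. Hence $\dot s$ annihilates $\mathfrak t_p^0=\mathfrak t_p$.
- Suppose that $\dim\mathfrak l_p=k-1$. Then the anchor $\mathfrak d\to T_pP$ is onto, so $X_q=\rho(e)$ at $p$ for some $e\in\mathfrak d$. Necessarily $e\in\mathfrak l_p^\perp$. Equivariance of the stabilizers gives $\dot s\in-[e,s]+\mathfrak j_p$. The element $e$ acts on $\mathfrak i\cong\mathfrak g^*$ through its image in $\mathfrak t_p$, so it preserves $\mathfrak j_p$.

This proves the claim. By (5.2), $c_q$ is then a one-form, so it lies in $\tilde C\cap T^*P$, which has dimension at most one. On the other hand, $2\langle c_q,\tilde q'\rangle=ds(X_q,X_{q'})$ is skew in $q$ and $q'$. A skew form of rank at most one vanishes, so $c_q=0$.

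Thus $\mathcal J$ is invariant under every $\mathcal L_{X_q}$, and it annihilates all iterated brackets of the $X_q$. The infinitesimal holonomy algebra of $\omega$ is spanned by the vertical parts of the iterated brackets of horizontal fields. It therefore lies in $\mathfrak t_p$. So $\mathfrak h$ is abelian, which contradicts its irreducibility for $n\geq3$. ∎

### 5.3. The list

**Theorem 5.4.** *Let $\mathfrak h\subset\mathfrak{so}(n)$ be irreducible, with $n\geq2$. Then $\mathfrak h$ is the screen holonomy of an analytic Cauchy complete triple $(M,g,H)$, with $dH=0$ and a $\nabla$-parallel null vector field, if and only if it is one of the following.*

1. *A Riemannian holonomy algebra.*
2. *$\mathfrak{sp}(m)\oplus\mathfrak u(1)\subset\mathfrak{so}(4m)$, with $m\geq2$.*
3. *The semisimple part of a Hermitian s-representation, in one of the families:*
   - *$\mathfrak{su}(p)\oplus\mathfrak{su}(q)$ on $\mathbb C^p\otimes\mathbb C^q$, with $2\le p\le q$ and $pq>4$;*
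   - *$\mathfrak{su}(p)$ on $S^2\mathbb C^p$, with $p\geq3$;*
   - *$\mathfrak{su}(p)$ on $\wedge^2\mathbb C^p$, with $p\geq5$;*
   - *$\mathfrak{so}(10)$ on $\mathbb C^{16}$;*
   - *$\mathfrak e_6$ on $\mathbb C^{27}$.*

*Each of these occurs with a compact Cauchy hypersurface.*

*Proof.* For $n=2$ we have $\mathfrak h=\mathfrak{so}(2)$. For $n\geq3$, Proposition 5.3 and Lemma 4.1 show that $\mathfrak g$ belongs to (1) or (2).

If $N=0$, then $\mathfrak h=\mathfrak g$. Otherwise $N$ spans the centre of $\mathfrak g$, and $\mathfrak h=[\mathfrak g,\mathfrak g]$. In that case $\mathfrak g$ is $\mathfrak{sp}(m)\oplus\mathfrak u(1)$ or a Hermitian s-representation. The semisimple parts of these are $\mathfrak{sp}(m)$, $\mathfrak{su}(m)$, the algebras in (3), and those of the complex quadrics, which are reducible. This proves necessity.

Every algebra in (1) is the holonomy algebra of a compact analytic Riemannian manifold $X$. One can take a symmetric space or a Ricci-flat manifold of special holonomy [Jo]. The product of $X$ with a flat Lorentzian cylinder realizes it with $H=0$.

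For (2) and (3), let $(X,J,\omega_X)$ be a compact Kähler–Einstein manifold of complex dimension $d$ and Einstein constant $\nu$. Let $\Sigma\to X$ be a circle bundle with generator $T$ and a connection form $\kappa$ satisfying $d\kappa=c\,\omega_X$, where $c\neq0$.

Use the vanishing three-form on $\Sigma$, and let $S$ consist of the sections $W^+=W^{h}+W^\flat$, where $W^h$ is the horizontal lift of $W\in TX$. Then $C$ is spanned by the $W^-=W^h-W^\flat$ together with $T$ and $\kappa$. For vector fields $W,W'$ on $X$, the bracket gives
$$D_{W^-}W'^+=(\nabla^X_WW')^+,\qquad D_TW^+=0,\qquad D_\kappa W^+=-\tfrac c2(JW)^+ .$$
Put $\beta(W^-)=0$, $\beta(\kappa)=1$ and $\beta(T)=F$, with $F>0$ constant. Then $\langle\beta,\beta\rangle=4F>0$. So the metric is invariant under $\partial_v$, and the level sets of $v$ are compact spacelike Cauchy hypersurfaces.

The screen connection is $\nabla^X-\frac c2(dv-F\kappa)\,J$. Modulo $\mathbb RJ$, its holonomy algebra is that of $X$. The $J$-component of its curvature is
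$$\Big(\frac{c^2F}{2}-\frac{\nu}{d}\Big)\,\omega_X\otimes J .$$
If $X$ is projective with holonomy $\mathrm{Sp}(m)$, this component is non-zero, and we obtain (2). If $X$ is an irreducible Hermitian symmetric space of compact type, it vanishes for $F=2\nu/(c^2d)$, and we obtain (3). ∎

## 6. Parallel spinors and supersymmetric configurations

We now apply the classification to the system (1.1).

**Theorem 6.1.** *Let $(M,g,H)$ be simply connected, analytic and Cauchy complete, with $dH=0$. Suppose that it has a parallel null vector field $K$ and irreducible screen holonomy $\mathfrak h$. Consider the list*
$$\mathfrak{su}(m),\qquad\mathfrak{sp}(m),\qquad\mathfrak g_2,\qquad\mathfrak{spin}(7),\qquad\mathfrak{sp}(2r)\oplus\mathfrak u(1).\tag{6.1}$$

1. *There is a non-zero $\nabla$-parallel spinor if and only if $\mathfrak h$ belongs to (6.1) or to item (3) of Theorem 5.4.*
2. *If (1.1) has a solution with $K\cdot\varepsilon=0$, then $\mathfrak h$ belongs to (6.1). Every algebra in (6.1) arises from such a solution.*

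*Proof.* If $\varepsilon$ is parallel, then so is $K\cdot\varepsilon$. A non-zero parallel spinor therefore exists if and only if one exists in the kernel of $K$. This happens if and only if $\mathfrak h$ fixes a spinor of $\mathbb R^n$.

By [Wa], the irreducible Riemannian holonomy algebras that fix a spinor are the first four in (6.1). In particular, no s-representation does. The spinors fixed by $\mathfrak{sp}(m)$ form the $(m+1)$-dimensional irreducible representation of its centralizer $\mathfrak{sp}(1)$. This representation has a zero weight exactly when $m$ is even. The algebras in item (3) lie in $\mathfrak{su}(n/2)$, so they fix spinors. This proves (1).

For (2), take the anticommutator of $K$ with $H-\varphi$ and apply it to $\varepsilon$. This gives $(\iota_KH-\varphi(K))\cdot\varepsilon=0$. On the kernel of $K$, the two-form $\iota_KH$ acts through its screen component $\Lambda$, which has imaginary eigenvalues. Hence $\Lambda\cdot\varepsilon=0$.

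By Lemma 5.1, the whole algebra $\mathfrak g=\mathfrak h+\mathbb RN$ fixes a spinor. So $\mathfrak g$ is not a Hermitian s-representation, and the proof of Theorem 5.4 excludes item (3).

The first four algebras in (6.1) are realized by products with $H=0$ and $\varphi=0$. For the last, take the universal cover of the circle-bundle example over a manifold $X$ with holonomy $\mathrm{Sp}(2r)$. Use a local $\mathrm{Sp}(2r)$-frame of $X$, the density $\kappa\wedge\mathrm{vol}_X$, and a spinor $\varepsilon$ fixed by $\mathfrak{sp}(2r)\oplus\mathfrak u(1)$.

The right side of the formula in Lemma 2.4 is then $-\sum_ae_a\cdot\omega^X(e_a)\cdot\varepsilon$, where $\omega^X$ is the Levi-Civita connection form of $X$. It vanishes because $\omega^X$ takes values in $\mathfrak{sp}(2r)$. Thus (1.1) holds. ∎

Theorems 3.2 and 6.1 show that regularity decides the holonomy problem for (1.1). For example, the adjoint representation of $\mathfrak{su}(3)$, doubled to an action on $\mathbb R^{16}$, is the screen holonomy of a smooth Cauchy complete supersymmetric configuration. So is $\mathfrak e_6$ on $\mathbb C^{27}$, which is irreducible and is therefore not the screen holonomy of any analytic configuration as in Theorem 6.1(2).
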